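\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}

\begin{document}

\title[Highly connected Milnor fibres]{Highly connected Milnor fibres and critical loci of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Milnor fibre $F_f$ of a germ $f:(\bC^{n+1},0)\to(\bC,0)$ with an isolated critical point is a bouquet of $n$-spheres \cite{Mi}. When the critical locus $\Sing f$ has arbitrary codimension $c=c(f)$ in $\bC^{n+1}$, what remains of this is the theorem of Kato and Matsumoto \cite{KM}: the fibre $F_f$ is $(c-2)$-connected. In the other direction, A'Campo \cite{AC} proved that the Milnor fibre at a critical point is never $\bQ$-acyclic, but his theorem does not say in which degree the homology lies. We ask whether the Kato--Matsumoto theorem has a converse, that is, whether a large critical locus forces homology in a low degree. There are two forms of the question:
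\par (1) {\it is the connectivity of $F_f$ bounded in terms of $c$ alone?}
\par (2) {\it for polynomials, is it bounded in terms of $c$ and the degree?}
\smallskip

The first group allowed by \cite{KM} is $H^{c-1}(F_f)$. It has been studied through the transversal singularities and their monodromies (cf.\ \cite{DS}, \cite{MPT}, \cite{Ma}), and it often vanishes. For Siersma's $D_\infty$ singularity \cite{Si} one has $c=2$ and $F_f\simeq S^2$. The polynomial $\sum_{1\le i\le j\le c}z_{ij}y_iy_j$, one of Pellikaan's $D(k,p)$ singularities \cite{Pe}, has Milnor fibre $S^{2c-1}$. Recently Suciu \cite{Su} and Ishikawa and Nguyen \cite{IN} compared the Kato--Matsumoto bound with the true connectivity for polynomials attached to simplicial complexes. The difference is called in \cite{IN} the Kato--Matsumoto defect, and it is shown there to be unbounded. In those families, however, the connectivity is at most $2c-2$, and we know of no earlier example where it is larger. We have not seen (1) stated as a conjecture; it asks whether the defect is bounded when $c$ is fixed.

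The answer to (1) is negative, and from codimension $7$ on there is no restriction at all. We show that {\it for $7\le c\le m+1\le n+1$ there is a polynomial germ on $\bC^{n+1}$ whose critical locus has codimension $c$ and whose Milnor fibre is a bouquet of $m$-spheres}. In particular, the conclusion of Milnor's bouquet theorem can hold for a germ with critical locus of dimension $n-6$. For homology modulo finitely many given primes, codimension $5$ is enough. We do not decide (1) over $\bZ$ for the values $2\le c\le6$.

The answer to (2) is positive. We deduce this from the theorem of Ananyan and Hochster on forms of large strength \cite{AH}. The degrees of our examples must therefore tend to infinity with their connectivity.

The examples are built from a sum of monomials on a union of coordinate subspaces. Its vanishing cohomology is carried by a single plane, although the function is zero on a linear subspace of arbitrarily large dimension. We embed this union in an affine space in which that subspace has codimension $5$. To pass from the singular space to a smooth one we add linear variables. This last device is due to Fern\'andez de Bobadilla \cite{FB} when the function is zero, and its cohomological form in general is the deformed dimensional reduction of Davison and P\u adurariu \cite{DP}. The construction takes care of finitely many primes. The other primes are dealt with by adding a resultant, for which we use a theorem of Segal \cite{Se}.

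Section \ref{s:coord} contains the computation on unions of coordinate subspaces. In section \ref{s:homog} we embed them and obtain homogeneous polynomials. The last section answers (1), cf.\ Theorems \ref{t:global} and \ref{t:germs}, and (2), cf.\ Theorem \ref{t:degree}.

\section{Functions on unions of coordinate subspaces}\label{s:coord}

In this section $p$ is a prime, $a$ is a positive multiple of $p$, and $b=a+1$. Cohomology has coefficients in $\bF_p$.

\begin{definition}\label{d:plus}
Let $\Delta$ be a simplicial complex on a finite set $V$, the empty set being counted as a face. For $J\subset V$, let $\bC^J\subset\bC^V$ be the corresponding coordinate subspace. Given a polynomial $f$ on $\bC^V$, we put
\[ Z(\Delta):=\bigcup_{J\in\Delta}\bC^J,\qquad Z^+(\Delta):=Z(\Delta)\cap\{\re f\ge0\}.\]
We call a locally compact space $W$ {\em negligible} if $H^*_c(W)=0$.
\end{definition}

If $Y$ is closed in $X$, then $H^*_c(X)\to H^*_c(Y)$ is an isomorphism if and only if $X\setminus Y$ is negligible. The product of a negligible space by $\bC$ is negligible.

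The following complex is our building block.

\begin{example}\label{e:block}
Let $V=\bZ/12$ and
\begin{equation}\label{eq:block}
 f=\sum_{j\in\bZ/12}x_j^a\,x_{j+3}^b .
\end{equation}
Let $C$ be the complex whose facets are the twelve sets $\{j,j+1,j+2,j+3\}$. Let $D$ be the complex with facets $\{0,3,6\}$ and $\{6,9,0\}$, and put $K:=C\cup D$. Then $L:=C\cap D$ is the square with consecutive vertices $0,3,6,9$.

The function $f$ vanishes on the subspaces given by the faces $\{1,2,3\}$ and $\{0,6\}$ of $K$. Notice also that the vertices of any face of $K$ are distinct modulo $4$.
\end{example}

\begin{proposition}\label{p:cycle}
In Example \ref{e:block}, the space $Z^+(C)\setminus Z^+(L)$ is negligible.
\end{proposition}

\begin{proof}
A non-empty face $J$ of $C$ has a unique {\em first vertex} $j$, defined by $j\in J\subset\{j,\dots,j+3\}$. Put $J^\flat:=J\setminus\{j+3\}$, and $\emptyset^\flat:=\emptyset$. On $\bC^J$ the function $f$ equals $x_j^ax_{j+3}^b$ if $j+3\in J$, and is zero otherwise.

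The set of points of $Z^+(C)$ with support exactly $J$ is therefore $\bR_{>0}^J\times\Theta_J$, where
\[ \Theta_J=\begin{cases}(S^1)^J & \text{if } J=J^\flat,\\
 \{u\in(S^1)^J \mid \re (u_j^au_{j+3}^b)\ge0\} & \text{if } J\ne J^\flat.\end{cases}\]
In the second case $\Theta_J$ retracts by deformation onto the kernel of the character $u_j^au_{j+3}^b$. Since $a$ and $b$ are coprime, this kernel is a connected torus with character lattice $\bZ^J/(ae_j+be_{j+3})$. Modulo $p$ the relation becomes $e_{j+3}=0$. Hence, in both cases,
\[ H^q(\Theta_J)=\Lambda^q\,\bF_p^{J^\flat},\]
with a basis $e_S$ indexed by the subsets $S\subset J^\flat$ of cardinality $q$. For $J\subset J'$, the pull-back by the projection $\Theta_{J'}\to\Theta_J$ sends $e_S$ to $e_S$ if $S\subset J'^\flat$, and to $0$ otherwise.

Filtering $Z^+(C)$ by the cardinality of the support gives a spectral sequence
\[ E_1^{i,q}=\bigoplus_{J\in C,\ |J|=i}H^q(\Theta_J)\ \Longrightarrow\ H_c^{i+q}(Z^+(C)).\]
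The stratum of $J'$ is attached by the proper map $\bR_{\ge0}^{J'}\times\Theta_{J'}\to Z^+(C)$ given by polar coordinates. So $d_1$ is the simplicial coboundary combined with the above pull-backs. There is a similar spectral sequence for $L$, and restriction maps the first to the second. It is enough to prove that this map is an isomorphism on $E_2$.

The row $q=0$ is the augmented cochain complex of $C$, resp.\ of $L$. The complex on $\bZ$ with facets $\{j,\dots,j+3\}$ is an infinite cyclic cover of $C$. It is contractible, since it is built by successively attaching simplices along one face. The preimage of $L$ is the line with vertex set $3\bZ$. Thus $L\subset C$ is a homotopy equivalence, which settles $q=0$.

We claim that the rows $q>0$ are exact. Such a row is a direct sum, over the sets $S$ of cardinality $q$, of complexes $E_S$ having as a basis the faces $J$ with $S\subset J^\flat$. Fix $s\in S$. The first vertex of such a face is $s-t$ for some $0\le t\le3$, and $t$ cannot decrease when a vertex is added. So $t$ defines a finite filtration of $E_S$.

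Consider the graded piece with first vertex $j$. It is zero unless $S\subset\{j,j+1,j+2\}$, and in that case its basis consists of all $J$ with
\[ S\cup\{j\}\subset J\subset\{j,j+1,j+2,j+3\}.\]
Up to shift and signs, this is the augmented cochain complex of the simplex on the remaining vertices. That simplex contains $j+3$, so it is non-empty and the piece is exact. For $L$ the only non-zero pieces have $S=\{j\}$ and basis $\{j\}$, $\{j,j+3\}$, and they are exact too.
\end{proof}

\begin{proposition}\label{p:triangle}
The space
\[ W=\{(x,y,z)\in\bC^3 \mid y\ne0,\ \re(x^ay^b+y^az^b)\ge0\}\]
is negligible.
\end{proposition}

\begin{proof}
Write $y=e^\tau$ and use the coordinates $xe^{b\tau/a}$, $ze^{a\tau/b}$. This shows that $y:W\to\bC^*$ is a locally trivial fibration with fibre $Q=\{\re(x^a+z^b)\ge0\}\subset\bC^2$. Its monodromy $h$ is a generator of the cyclic group $\mu_a\times\mu_b$, acting diagonally.

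The complement $\bC^2\setminus Q$ is equivariantly homotopy equivalent to the Milnor fibre of $x^a+z^b$. The link of this singularity is a knot. Hence, if $h_0\in\mu_a\times\mu_b$ is the Milnor monodromy, then $h_0-1$ is invertible on the reduced integral homology of the Milnor fibre \cite[\S 8, \S 9]{Mi}. As $h_0$ is a power of $h$, the operator $h-1$ divides $h_0-1$ and is invertible too. By Alexander duality it is invertible on $H_c^*(Q)$, and the Wang sequence gives $H^*_c(W)=0$.
\end{proof}

\begin{corollary}\label{c:block}
In Example \ref{e:block}, the space $Z^+(K)\setminus\bC^{\{0,6\}}$ is negligible.
\end{corollary}

\begin{proof}
Consider the closed subsets $\bC^{\{0,6\}}\subset Z^+(D)\subset Z^+(K)$. The first difference is the disjoint union of two copies of $W$, given by $x_3\ne0$ and by $x_9\ne0$. The second is $Z^+(C)\setminus Z^+(L)$.
\end{proof}

So the cohomology of the block is carried by a plane on which $f=0$, while the block also contains a three-dimensional space on which $f=0$. We now repeat this loss of one dimension.

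\begin{example}\label{e:chain}
Let $k\ge0$. Take copies $K_0,\dots,K_k$ of $K$, and denote by $(i,j)$ the vertex $j$ of $K_i$. Make the identifications
\begin{equation}\label{eq:glue}
 (i,1)=(i-1,0),\qquad (i,3)=(i-1,6),\qquad 1\le i\le k,
\end{equation}
and let $V$ be the resulting set of vertices. Since $\{1,3\}$ and $\{0,6\}$ are disjoint, $K_i$ and $K_{i'}$ have no common vertex when $|i-i'|\ge2$.

Put $w_i:=(i,2)$ and $T_i:=\{w_{i+1},\dots,w_k\}$. Let $\Delta_i$ be the join of $K_i$ with the full simplex on $T_i$, and put
\[ \Delta:=\Delta_0\cup\dots\cup\Delta_k,\qquad
 f:=\sum_{i=0}^k\ \sum_{j\in\bZ/12}x_{(i,j)}^a\,x_{(i,j+3)}^b .\]
Finally, put $\sigma_i:=\{(i,1),(i,2),(i,3)\}\cup T_i$ for $0\le i\le k$, and $\sigma_{k+1}:=\{(k,0),(k,6)\}$. By (\ref{eq:glue}),
\begin{equation}\label{eq:sigma}
 \sigma_{i+1}=\{(i,0),(i,6)\}\cup T_i,\qquad 0\le i\le k.
\end{equation}
\end{example}

\begin{proposition}\label{p:chain}
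In Example \ref{e:chain}, the function $f$ vanishes on the subspace $\bC^{\sigma_0}\subset Z(\Delta)$, which has dimension $k+3$. The group $H^i_c(Z^+(\Delta))$ is $\bF_p$ for $i=4$ and is zero for $i\ne4$.
\end{proposition}

\begin{proof}
Let $i'\ne i$. A vertex $(i',j)$ can belong to $\Delta_i$ only if $j\in\{1,2,3\}$ when $i'>i$, and only if $j\in\{0,6\}$ when $i'<i$. Neither set contains a pair $\{j,j+3\}$. Hence only the monomials of $K_i$ survive on $Z(\Delta_i)$. It follows that $f$ vanishes on each $\bC^{\sigma_i}$ and that
\[ Z^+(\Delta_i)=Z^+(K)\times\bC^{T_i}.\]

Put $Y_i:=Z^+(\Delta_i\cup\dots\cup\Delta_k)$ and $Y_{k+1}:=\bC^{\sigma_{k+1}}$. For $i<k$, the vertices common to $\Delta_i$ and $\Delta_{i+1}\cup\dots\cup\Delta_k$ are those of $\sigma_{i+1}$, which is a face of both. Using (\ref{eq:sigma}) we get, for $0\le i\le k$,
\[ Y_i\setminus Y_{i+1}=Z^+(\Delta_i)\setminus\bC^{\sigma_{i+1}}
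 =\bigl(Z^+(K)\setminus\bC^{\{0,6\}}\bigr)\times\bC^{T_i}.\]
This space is negligible by Corollary \ref{c:block}. Therefore $H^*_c(Y_0)\simeq H^*_c(Y_{k+1})=H_c^*(\bC^2)$.
\end{proof}

\section{Homogeneous polynomials singular in codimension five}\label{s:homog}

For a weighted homogeneous polynomial $\Phi$ (the weights are always positive), we identify $F_\Phi$ with $\Phi^{-1}(1)$. The case $f_0=0$ of the next statement is in \cite{FB}; see \cite{DP} for the cohomological version.

\begin{proposition}\label{p:linear}
Let $f_0$ be a form of degree $d\ge2$ on $\bC^N$, and let $g_1,\dots,g_r$ be non-zero forms of degree $d-1$, with common zero set $A$. Put $A^+:=A\cap\{\re f_0\ge0\}$ and
\[ \Phi(x,y):=f_0(x)+y_1g_1(x)+\dots+y_rg_r(x).\]
Then $F_\Phi$ is homotopy equivalent to $\bC^N\setminus A^+$.
\end{proposition}

\begin{proof}
Since $\Phi$ is a locally trivial fibration over $\bC^*$, the open set $\Omega=\{\re\Phi<0\}$ is homotopy equivalent to $F_\Phi$. The fibre of the projection $\Omega\to\bC^N$ at $x$ is an open half-space if $x\notin A$, is $\bC^r$ if $x\in A\setminus A^+$, and is empty if $x\in A^+$.

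As $\Omega$ is open, the projection has constant local sections over $\bC^N\setminus A^+$. As the fibres are convex, these glue by a partition of unity to a global section, onto which $\Omega$ retracts linearly.
\end{proof}

The subspace $\bC^{\sigma_0}$ of Proposition \ref{p:chain} has large codimension in $\bC^V$. We show that most of the coordinates of $\bC^V$ can be merged.

\begin{theorem}\label{t:homog}
Let $\Pi$ be a finite set of primes and let $k\ge0$. There is a homogeneous polynomial $\Phi$ such that:
\begin{enumerate}
\item[(a)] $\Sing\Phi$ contains a linear subspace of codimension $5$;
\item[(b)] for every $p\in\Pi$, the fibre $F_\Phi$ has the $\bF_p$-homology of $S^{2k+11}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the complex $\Delta$ of Example \ref{e:chain}, which does not depend on $a$ and $b$. Give the vertex $(i,j)$ the colour $j-i\in\bZ/4$. This is compatible with (\ref{eq:glue}). Let $V_\rho$ be the set of vertices of colour $\rho$ other than $w_1,\dots,w_k$, and put $m_\rho:=|V_\rho|\ge3$. By the last remark of Example \ref{e:block}, a face of $\Delta$ has at most one vertex in each $V_\rho$.

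Choose distinct complex numbers $\lambda_v$, $v\in V$. Put $N:=k+8$ and define a linear map $\pi:\bC^V\to\bC^N$ by
\[ X_\rho=\sum_{v\in V_\rho}x_v,\qquad Y_\rho=\sum_{v\in V_\rho}\lambda_vx_v\qquad(\rho\in\bZ/4),\]
\[ z_i=x_{w_i}\qquad(1\le i\le k).\]
At a point of $Z(\Delta)$, at most one of the $x_v$ with $v\in V_\rho$ is non-zero. If there is one, then its value is $X_\rho$, and $v$ is determined by $\lambda_v=Y_\rho/X_\rho$. So $\pi$ is injective on $Z(\Delta)$. Being linear and injective on each $\bC^J$, $J\in\Delta$, it is also proper there. Hence it maps $Z(\Delta)$ homeomorphically onto a union $A\subset\bC^N$ of finitely many, say $M$, proper linear subspaces. The subspace $\Sigma:=\pi(\bC^{\sigma_0})\subset A$ has codimension $5$ in $\bC^N$.

We now choose $a$ divisible by all primes in $\Pi$, with $a\ge M$ and $a\ge2m_\rho$ for all $\rho$. Put $b:=a+1$ and $d:=a+b$.

Next we extend $f$ from $A$ to $\bC^N$. For $v\in V_\rho$ and $e\in\{a,b\}$, put
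\[ \ell_v:=\prod_{u\in V_\rho\setminus\{v\}}\frac{Y_\rho-\lambda_uX_\rho}{\lambda_v-\lambda_u},
 \qquad P_{v,e}:=X_\rho^{\,e-2m_\rho+2}\,\ell_v^2 .\]
For $1\le i\le k$, put $P_{w_i,e}:=z_i^e$. Each $P_{v,e}$ is a form of degree $e$, and $P_{v,e}\circ\pi=x_v^e$ on $Z(\Delta)$. So the form
\[ f_0:=\sum_{i=0}^k\ \sum_{j\in\bZ/12}P_{(i,j),a}\,P_{(i,j+3),b}\]
has degree $d$ and satisfies $f_0\circ\pi=f$ on $Z(\Delta)$.

Let $I_\Sigma$ and $I_A$ be the ideals of $\Sigma$ and $A$. We claim that $f_0\in I_\Sigma^2$. Since $f$ vanishes on $\bC^{\sigma_0}$, each of its monomials involves a vertex $v\notin\sigma_0$. As $\sigma_0$ contains $w_1,\dots,w_k$, this vertex lies in some $V_\rho$. On $Z(\Delta)$ we have $\ell_v\circ\pi=x_v^{m_\rho-1}$, so $\ell_v$ vanishes on $\Sigma$. Thus $P_{v,e}\in I_\Sigma^2$, which proves the claim.

The set $A$ is the common zero set of products of $M$ linear forms, and $d-1\ge2M$. Hence a basis $g_1,\dots,g_r$ of the degree $d-1$ part of $I_A^2$ has common zero set $A$. Let $\Phi=f_0+\sum y_jg_j$. Since $f_0$ and the $g_j$ lie in $I_\Sigma^2$, we have $\Sigma\times\bC^r\subset\Sing\Phi$. This is (a).

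The map $\pi$ identifies $Z^+(\Delta)$ with $A^+$. By Proposition \ref{p:linear} and Alexander duality,
\[ \tilde H_i(F_\Phi;\bF_p)\simeq H_c^{2N-1-i}(Z^+(\Delta);\bF_p).\]
For $p\in\Pi$, Proposition \ref{p:chain} shows that this is $\bF_p$ for $i=2N-5=2k+11$ and zero otherwise.
\end{proof}

The second class of polynomials that we need is classical. It behaves in the opposite way: its homology vanishes in a long range at all but finitely many primes.

\begin{example}\label{e:res}
For $l\ge2$, let $R_l$ be the resultant of two monic polynomials of degree $l$. It is an irreducible weighted homogeneous polynomial on $\bC^{2l}$. The pairs having a common factor of degree $2$ form a subvariety of codimension $2$. The Sylvester matrix has corank at least $2$ along it, so $c(R_l)=2$.

The complement $U=\{R_l\ne0\}$ is the space of based rational functions of degree $l$. Segal's theorem \cite[Proposition 1.1]{Se} gives $\pi_i(U)\simeq\pi_{i+2}(S^2)$ for $1\le i<l$. In the fibration $F_{R_l}\to U\to\bC^*$ the fibre is connected, since $R_l$ is irreducible. So $\pi_1(U)=\bZ$ maps onto $\pi_1(\bC^*)$, hence isomorphically, and $F_{R_l}$ is simply connected. The groups $\pi_{i+2}(S^2)$ are finite for $i\ge2$. By the Hurewicz theorem modulo finite groups \cite{Sr}, it follows that
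\[ \tilde H_i(F_{R_l};\bZ)\ \text{ is finite for }\ i<l.\]
These groups are not all zero: for $l\ge3$ one has $H_2(F_{R_l};\bZ)=\pi_4(S^2)=\bZ/2$.
\end{example}

\section{Connectivity of non-isolated singularities}\label{s:conn}

\subsection{The weighted homogeneous case}

Let $f\oplus g$ denote the sum of two weighted homogeneous polynomials in separate variables. We have $\Sing(f\oplus g)=\Sing f\times\Sing g$. By the Thom--Sebastiani theorem in the form of \cite{Ok}, the fibre $F_{f\oplus g}$ is homotopy equivalent to the join $F_f*F_g$. In particular, adding a power $t^e$, $e\ge2$, of a new variable raises $c(f)$ by one and replaces $F_f$ by a bouquet of $e-1$ copies of its suspension.

\begin{theorem}\label{t:global}
For every $c\ge7$ and every $k\ge1$, there is a weighted homogeneous polynomial whose critical locus has codimension $c$ and whose Milnor fibre is $k$-connected.
\end{theorem}

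\begin{proof}
Let $R=R_{k+1}$. Let $\Pi$ be the set of primes dividing the order of one of the finite groups $\tilde H_i(F_R;\bZ)$, $i\le k$. Take $\Phi$ as in Theorem \ref{t:homog} for these $\Pi$ and $k$, and put $f=\Phi\oplus R$. Then $c(f)\le5+2=7$.

Let $p$ be any prime. The reduced $\bF_p$-homology vanishes in degrees $\le k$ for $F_\Phi$ if $p\in\Pi$, and for $F_R$ if $p\notin\Pi$. By the K\"unneth formula for joins, $\tilde H_i(F_f;\bF_p)=0$ for $i\le k$. The integral homology is finitely generated, so it vanishes in the same range. The join of a connected space with a non-empty one is simply connected. Hence $F_f$ is $k$-connected by the Hurewicz theorem.

It remains to add $c-c(f)$ squares of new variables.
\end{proof}

\subsection{The case of germs}

We use two facts on a germ $g:(\bC^N,0)\to(\bC,0)$ with $\dim\Sing g\ge1$ and a generic hyperplane $H$ through the origin (cf.\ \cite{Le}). First, $\Sing(g_{|H})=H\cap\Sing g$ near the origin, so that $c(g_{|H})=c(g)$. Second, by L\^e's attaching theorem, $F_g$ is obtained from $F_{g_{|H}}$, up to homotopy, by attaching cells of dimension $N-1$.

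\begin{theorem}\label{t:germs}
Let $c\le m+1\le n+1$.
\begin{enumerate}
\item[(a)] If $c\ge7$, there is a polynomial germ $f:(\bC^{n+1},0)\to(\bC,0)$ with $c(f)=c$ whose Milnor fibre is homotopy equivalent to a non-trivial bouquet of $m$-spheres.
\item[(b)] If $c\ge5$ and $\Pi$ is a finite set of primes, there is a homogeneous polynomial $f$ on $\bC^{n+1}$ with $c(f)=c$ such that $\tilde H_i(F_f;\bF_p)=0$ for all $i\ne m$ and all $p\in\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adding variables on which the function does not depend changes neither $c(f)$ nor the homotopy type of $F_f$. So we may assume that $n=m$.

(a) Theorem \ref{t:global} gives a polynomial $g$ on some $\bC^N$ with $c(g)=c$ and $F_g$ $(m-1)$-connected. By the preceding remark we may assume $N\ge m+1$.

If $N\ge m+2$, then $\dim\Sing g=N-c\ge1$, and we restrict $g$ to a generic hyperplane $H$. The codimension of the critical locus is unchanged. The inclusion of $F_{g_{|H}}$ in $F_g$ induces isomorphisms on homotopy and homology in degrees $\le N-3$, and $N-3\ge m-1$. So the new Milnor fibre is again $(m-1)$-connected.

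Repeating this, we reach a germ $f$ on $\bC^{m+1}$. Its Milnor fibre is $(m-1)$-connected and has the homotopy type of a finite complex of dimension $\le m$ \cite{Mi}. It is therefore a bouquet of $m$-spheres. There is at least one sphere, by \cite{AC}.

(b) Start from the polynomial $\Phi$ of Theorem \ref{t:homog} with $k=m$, and let $d$ be its degree. Add $c-c(\Phi)$ $d$-th powers of new variables. Then slice in the same way, following the $\bF_p$-homology. Both operations preserve homogeneity.
\end{proof}

The first non-trivial higher homotopy group of a local complement is therefore not located by the dimension of the singular locus.

\begin{corollary}\label{c:compl}
Let $7\le c\le m+1\le n+1$. There is a hypersurface germ $(X,0)\subset(\bC^{n+1},0)$ with singular locus of dimension $n+1-c$ such that, for a small ball $B$,
\[ \pi_1(B\setminus X)=\bZ,\qquad \pi_i(B\setminus X)=0\quad\text{for } 1<i<m,\]
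and $\pi_m(B\setminus X)$ is free abelian of positive rank.
\end{corollary}

\begin{proof}
Take $X=f^{-1}(0)$ with $f$ as in Theorem \ref{t:germs}(a), and use the homotopy exact sequence of the Milnor fibration.
\end{proof}

\begin{remark}\label{r:small}
Some lower bound on $c$ is needed. Suppose $c(f)=1$, so that $f$ is not reduced. If $f$ has only one irreducible factor, then $F_f$ is disconnected. If it has several, then $b_1(B\setminus f^{-1}(0))\ge2$, and the Wang sequence gives $b_1(F_f)\ge1$.

With rational coefficients this is the only exception. Indeed, Example \ref{e:res} and the proof of Theorem \ref{t:germs} give germs with reduced rational homology concentrated in degree $m$, for all $2\le c\le m+1$. We do not know whether Theorem \ref{t:germs}(a) holds for $2\le c\le6$.
\end{remark}

We turn to question (2). We use the theorem of Ananyan and Hochster \cite[Theorem A]{AH} in the following form. Given $d,m,\eta\ge1$, there is a number $\alpha(d,m,\eta)$, independent of the number of variables, with this property. Let $G_1,\dots,G_m$ be linearly independent forms of positive degrees $\le d$. Suppose that no non-zero homogeneous linear combination of them is a sum of at most $\alpha(d,m,\eta)$ products of two forms of positive degree. Then the $G_i$ form a regular sequence, and the scheme they define is regular in codimension $\eta$.

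\begin{theorem}\label{t:degree}
For all $d$ and $c$ there is a number $k(d,c)$ with the following property. Let $f\ne0$ be a polynomial of degree $\le d$, in any number of variables, which vanishes and has a critical point at the origin. If its germ satisfies $c(f)\le c$, then $\tilde H^i(F_f;\bQ)\ne0$ for some $i\le k(d,c)$.
\end{theorem}

\begin{proof}
Let $N$ be the number of variables. We first apply the regularization procedure of \cite{AH}. Start with the non-zero homogeneous parts $G_1,\dots,G_m$ of $f$. Suppose that some non-zero homogeneous linear combination of the $G_i$ is a sum of at most $\alpha(d,m,m+c)$ products. Make it one of the $G_i$ by a linear change, replace it by the factors of these products, and discard linearly dependent forms. The algebra generated by the new list still contains $f$. Repeat with the new list and the new value of $m$.

If $m_e$ denotes the number of forms of degree $e$, then $(m_d,\dots,m_1)$ decreases lexicographically at each step. Each such vector has finitely many possible successors, and there are finitely many initial vectors. By K\"onig's lemma, the procedure stops with $m$ bounded in terms of $d$ and $c$.

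We have now $f=P\circ G$, where $G=(G_1,\dots,G_m):\bC^N\to\bC^m$ and $P$ is a non-zero polynomial with $P(0)=0$. Moreover $G^{-1}(0)$ is a complete intersection which is regular in codimension $\eta:=m+c$. The set $\Crit G$ where $G$ is not a submersion is a cone, and its intersection with $G^{-1}(0)$ has dimension $\le N-m-\eta-1$. Hence
\[ \dim\Crit G\le N-\eta-1 .\]
If $P$ were regular at $0$, then $\Sing f$ would be contained in $\Crit G$ near the origin, contrary to $c(f)\le c$. So $P$ has a critical point at $0$. By \cite{AC}, we have $\tilde H^i(F_P;\bQ)\ne0$ for some $i\le m-1$.

Let $\phi_f$ and $\phi_P$ be the complexes of vanishing cycles of the constant sheaf $\bQ$, normalized so that their stalks compute the reduced cohomology of the Milnor fibres. Then $\phi_f[N-1]$ and $\phi_P[m-1]$ are perverse (see \cite[Chapter 5]{Di} for this and for the properties used below). The map $G$ is the composition of its graph embedding, whose image is defined by $m$ equations, with a smooth projection of relative dimension $N$. Restriction to the zero set of one equation lowers the perverse degree by at most one. Therefore $G^*\phi_P[N-1]\in{}^pD^{\ge0}$.

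Let $\mathcal C$ be the cone of the natural map $G^*\phi_P\to\phi_f$. Then $\mathcal C[N-1]\in{}^pD^{\ge-1}$, and $\mathcal C$ is supported on $\Crit G$. So its stalks vanish in degrees less than $N-2-\dim\Crit G$, and in particular in degrees less than $\eta-1$. It follows that
\[ \tilde H^i(F_P;\bQ)\longrightarrow\tilde H^i(F_f;\bQ)\]
is injective for $i\le\eta-1$. Thus $\tilde H^i(F_f;\bQ)\ne0$ for some $i\le m-1$.
\end{proof}

\end{document}
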